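\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\Sm}{\mathcal S}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gal}{\mathsf{Gal}}
\newcommand{\tJ}{\widetilde J}

\title{The fundamental group of a linear category\\ with a universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute by a short argument the intrinsic fundamental group of a linear category with a universal covering. Cibils, Redondo and Solotar stated that it is the Galois group of that covering, and later observed that their proof is incomplete. If morphisms of coverings are required to be the identity on the base, the statement follows from Yoneda's lemma. With the original morphisms, the fundamental group is the subgroup of the Galois group fixed by the automorphisms of the base which fix all objects. A three-dimensional algebra shows that the original statement is false in general. We prove that it is true for categories with finite-dimensional morphism spaces over an algebraically closed field of characteristic zero.
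\end{abstract}

\section{\sf Introduction}

Our aim is to determine, directly from the definitions, the intrinsic fundamental group of a connected $k$-category $\B$ which has a universal covering $U$. Here $k$ is any commutative ring. This group was introduced by C.~Cibils, M.J.~Redondo and A.~Solotar in \cite{CRS} as the group of automorphisms of the fibre functor on Galois coverings. Unlike the groups of R.~Mart\'inez-Villa and J.A.~de la Pe\~na \cite{MP}, it involves no presentation of $\B$. The main theorem of their paper, \cite[Theorem 4.6]{CRS}, asserts that
\begin{equation}\label{claim}\tag{$*$}
\pi_1(\B,b_0)\simeq\aut_1U .
\end{equation}

Two kinds of morphisms of coverings occur in this statement. Following an observation of P.~Le Meur, the fibre functor is defined on morphisms lying over any automorphism $J$ of $\B$ which fixes the objects. The universal property of $U$, however, concerns only the case $J=1$. The proof in \cite{CRS} compares two commuting actions on a fibre, and in Proposition 4.3 of that paper naturality for $J\neq1$ is not verified. The authors point out in \cite[Section 3.3]{CRSversal} that this proof is incomplete, and they leave the assertion undecided. They prove instead, over a field, an analogue whose hypothesis is the existence of a universal \emph{grading}. Its proof goes through smash products and a comparison of two fundamental groups. We know of no later work deciding \eqref{claim}.

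It turns out that \eqref{claim} is false in the generality in which it is stated, so no proof of it at that strength is possible. Under exactly the same hypotheses we prove that
\[
\aut\Phi_1\simeq\aut_1U
\qquad\text{and}\qquad
\pi_1(\B,b_0)\simeq(\aut_1U)^{\J}.
\]
Here $\Phi_1$ is the fibre functor restricted to morphisms with $J=1$, and $(\aut_1U)^\J$ is the subgroup fixed by the group $\J$ of all the automorphisms $J$. The first isomorphism is \eqref{claim} with a single notion of morphism used throughout. The second gives the value of the group as originally defined. The whole proof consists of Lemma \ref{lift} and the proof of Theorem \ref{main}. It needs no walks, quotient categories or gradings, and no result of \cite{CRS}.

Computing the automorphisms of a fibre functor by representing it is classical, see \cite[Expos\'e V]{SGA} and \cite[Section 2.3]{Sz}. The families of bijections obtained in this way are those written down in \cite[Proposition 4.3]{CRS}. The closest antecedent of our second isomorphism is \cite[Proposition 10]{CRSversal}, which embeds the fundamental group into a fixed subgroup when a versal grading exists. What we add is the exact description for universal coverings, the counterexample, and a proof of \eqref{claim} over algebraically closed fields of characteristic zero when the morphism spaces are finite-dimensional.

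Section \ref{coverings} fixes the terminology. In Section \ref{universal} we lift automorphisms of the base to the universal covering, and in Section \ref{fundamental} we prove the two isomorphisms above. The last two sections are not needed for that proof. In Section \ref{example} we show that, in characteristic two, the group algebra of the cyclic group of order three has a universal covering with group of order three, while its fundamental group is trivial. In Section \ref{closed} we treat algebraically closed fields.

\section{\sf $k$-categories and coverings}\label{coverings}

All definitions in this section are those of \cite{CRS}. A \emph{$k$-category} $\B$ is a small category enriched in $k$-modules. We write $\B_0$ for its objects and ${}_{b'}\B_b$ for the morphisms from $b$ to $b'$. Functors between $k$-categories are $k$-linear. Two objects are \emph{adjacent} if there is a non-zero morphism between them in one direction or the other. The category is \emph{connected} if any two objects are joined by a finite chain of adjacent objects.

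\begin{defi}
A functor $F:\C\to\B$ is a \emph{covering} if it is surjective on objects and if, for all $c\in\C_0$ and $b\in\B_0$, it induces bijections
\begin{equation}\label{star}
\bigoplus_{d\in F^{-1}(b)}{}_d\C_c\longrightarrow{}_b\B_{Fc},
\qquad
\bigoplus_{d\in F^{-1}(b)}{}_c\C_d\longrightarrow{}_{Fc}\B_b .
\end{equation}
\end{defi}

This is the condition on stars of \cite{CRS}, written summand by summand as in \cite{BG}. Let $\J$ be the group of automorphisms of $\B$ which fix every object.

\begin{defi}
Let $F:\C\to\B$ and $G:\D\to\B$ be coverings and let $J\in\J$. A \emph{$J$-morphism} from $F$ to $G$ is a functor $H:\C\to\D$ with $GH=JF$. We call the pair $(H,J)$ a \emph{morphism of coverings}. The invertible $1$-morphisms from $F$ to itself form the group $\aut_1F$.
\end{defi}

A $J$-morphism followed by a $J'$-morphism is a $J'J$-morphism. Since $J$ fixes the objects, a $J$-morphism from $F$ to $G$ sends $F^{-1}(b)$ into $G^{-1}(b)$ for each $b$.

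\section{\sf Universal coverings and automorphisms of the base}\label{universal}

\begin{defi}
A covering $F:\C\to\B$ is \emph{Galois} if $\C$ is connected and some fibre is a single orbit of $\aut_1F$. A Galois covering $U:\U\to\B$ is \emph{universal} if, whenever $F:\C\to\B$ is Galois and $x\in\U_0$, $c\in\C_0$ satisfy $Ux=Fc$, exactly one $1$-morphism from $U$ to $F$ sends $x$ to $c$.
\end{defi}

In this section and the next, $U$ is a universal covering of a connected $k$-category $\B$. We fix $b_0\in\B_0$ and $u\in U^{-1}(b_0)$.

\begin{lem}\label{lift}
Let $F$ be a Galois covering, $c\in F^{-1}(b_0)$ and $J\in\J$. Exactly one $J$-morphism from $U$ to $F$ sends $u$ to $c$. Moreover, every $1$-morphism from $U$ to $U$ is invertible.
\end{lem}

\begin{proof}
The covering $J^{-1}F$ has the same source, the same fibres and the same group $\aut_1$ as $F$, so it is Galois. The $J$-morphisms from $U$ to $F$ are the $1$-morphisms from $U$ to $J^{-1}F$, which gives the first assertion.

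Given a $1$-morphism $g:U\to U$, choose a $1$-morphism $h:U\to U$ sending $gu$ to $u$. Then $hg=1$ by uniqueness. A monoid in which every element has a left inverse is a group.
\end{proof}

For $J\in\J$, let $\tJ$ be the $J$-morphism from $U$ to $U$ which fixes $u$. By uniqueness, $J\mapsto\tJ$ preserves products and the identity. Hence $\tJ$ is an automorphism of the category $\U$, and $\J$ acts on the group $\aut_1U$ by $J\cdot g=\tJ g\tJ^{-1}$. We denote the fixed subgroup by $(\aut_1U)^\J$. An element of $\aut_1U$ is determined by its value at $u$, so
\begin{equation}\label{fixed}
J\cdot g=g\quad\Longleftrightarrow\quad\tJ(gu)=gu .
\end{equation}

\section{\sf Fundamental group}\label{fundamental}

Let $\gal(\B)$ be the category of Galois coverings of $\B$ with all morphisms $(H,J)$. Let $\gal_1(\B)$ be the subcategory with the same objects and only the $1$-morphisms.

\begin{defi}
The \emph{fibre functor} $\Phi:\gal(\B)\to\mathsf{Sets}$ is given by $\Phi(F)=F^{-1}(b_0)$, and $\Phi_1$ is its restriction to $\gal_1(\B)$. The \emph{intrinsic fundamental group} of \cite{CRS} is $\pi_1(\B,b_0)=\aut\Phi$.
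\end{defi}

Thus $\pi_1(\B,b_0)$ is the subgroup of $\aut\Phi_1$ formed by the families $(\sigma_F)$ which commute with the $J$-morphisms for every $J\in\J$. We use Yoneda's lemma in the following form: each natural transformation from $\Hom(X,-)$ to itself is precomposition with a unique endomorphism of $X$.

\begin{thm}\label{main}
Let $k$ be a commutative ring and let $\B$ be a connected $k$-category with a universal covering $U$. The formula
\[
\sigma^g_F(Hu)=Hg^{-1}u\qquad\text{for every $1$-morphism $H:U\to F$}
\]
defines a group isomorphism $g\mapsto\sigma^g$ from $\aut_1U$ to $\aut\Phi_1$. It restricts to an isomorphism
\[
(\aut_1U)^\J\simeq\pi_1(\B,b_0).
\]
\end{thm}

\begin{proof}
By universality, $H\mapsto Hu$ is an isomorphism of functors from $\Hom_{\gal_1(\B)}(U,-)$ to $\Phi_1$. All endomorphisms of $U$ in $\gal_1(\B)$ are invertible, so Yoneda's lemma gives the first isomorphism. The inverse in the formula ensures that $\sigma^g\sigma^h=\sigma^{gh}$.

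Now fix $g\in\aut_1U$ and $J\in\J$, and put $v=g^{-1}u=\sigma^g_U(u)$. By \eqref{fixed} applied to $g^{-1}$, it remains to show that $\sigma^g$ commutes with all $J$-morphisms if and only if $\tJ v=v$.

If $\sigma^g$ commutes with $\tJ$, then $\tJ v=\sigma^g_U(\tJ u)=v$. Conversely, assume $\tJ v=v$. Let $K:F\to G$ be a $J$-morphism and let $c\in F^{-1}(b_0)$. Take the $1$-morphisms $H:U\to F$ and $L:U\to G$ with $Hu=c$ and $Lu=Kc$. The $J$-morphisms $KH$ and $L\tJ$ agree at $u$, so they are equal by Lemma \ref{lift}. Therefore
\[
K\sigma^g_F(c)=KHv=L\tJ v=Lv=\sigma^g_G(Kc).\qedhere
\]
\end{proof}

This identifies the hypothesis which is missing from \cite[Proposition 4.3]{CRS}.

\begin{cor}\label{criterion}
The group $\pi_1(\B,b_0)$ acts transitively on $U^{-1}(b_0)$ if and only if every $\tJ$ fixes this fibre pointwise. In that case
\[
\pi_1(\B,b_0)=\aut\Phi_1\simeq\aut_1U .
\]
\end{cor}

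\begin{proof}
The map $g\mapsto g^{-1}u$ is a bijection from $\aut_1U$ to $U^{-1}(b_0)$. By \eqref{fixed} it carries $(\aut_1U)^\J$ onto the set of objects of the fibre which are fixed by every $\tJ$. By the theorem, this set is the orbit of $u$ under $\pi_1(\B,b_0)$.
\end{proof}

\section{\sf A counterexample}\label{example}

Let $k$ be any field of characteristic two. Let $\B$ be the $k$-category with a single object $b_0$ and endomorphism algebra $A=k[t]/(t^3-1)$. Define a category $\U$ by
\[
\U_0=\mathbb Z/3\mathbb Z,\qquad {}_j\U_i=k\,t^{j-i},
\]
with composition given by the product of $A$. The inclusions $k\,t^{j-i}\subset A$ define a covering $U:\U\to\B$. It is Galois, since $\U$ is connected and the translations of $\mathbb Z/3\mathbb Z$ belong to $\aut_1U$.

The next lemma amounts to listing the gradings of $A$. If $k$ has a primitive cube root of unity then $A\simeq k^3$, and gradings of diagonal algebras are studied in \cite{Bi,Da}. We give a direct proof.

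\begin{lem}\label{homogeneous}
Let $F:\C\to\B$ be a Galois covering and $c\in\C_0$. Then $t$ is the image of a morphism of $\C$ with source $c$.
\end{lem}

\begin{proof}
Put $A_d=F({}_d\C_c)$ for $d\in\C_0$. Then $A=\bigoplus_dA_d$ by \eqref{star}, and $1\in A_c$. Call an element \emph{homogeneous} if it lies in one summand. We must show that $t$ is homogeneous.

Given $e\in\C_0$, choose $g\in\aut_1F$ with $gc=e$. Then $A_d=F({}_{gd}\C_e)$, and hence $A_dA_e\subset A_{gd}$. Note that $gd\neq e$ when $d\neq c$. Consequently:
\begin{enumerate}
\item[(i)] products of homogeneous elements are homogeneous;
\item[(ii)] for $d\ne c$, multiplication by an element of $A_d$ maps each $A_e$ into a summand with index different from $e$.
\end{enumerate}

If $A=A_c$ we are done. Otherwise choose $d\ne c$ and a non-zero element $a=\alpha+\beta t+\gamma t^2$ of $A_d$. Multiplication by $a$ has trace $3\alpha=\alpha$, and this trace is zero by (ii). So $a=\beta t+\gamma t^2$, and
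\[
a^2=\gamma^2t+\beta^2t^2,\qquad a^3=(\beta^3+\gamma^3)\,1+\beta\gamma\,a .
\]
Suppose that $\beta\gamma\neq0$. Since $a^3$ is homogeneous, its component $(\beta^3+\gamma^3)\,1$ in $A_c$ vanishes, that is, $\beta^3=\gamma^3$. Then $a^2=(\gamma^2/\beta)\,a$ is a non-zero element of $A_d$, contrary to (ii). Hence $\beta\gamma=0$. It follows that $t$ is a scalar multiple of $a$ or of $a^2$, so it is homogeneous.
\end{proof}

\begin{pro}\label{counter}
The covering $U$ is universal and $\aut_1U$ is cyclic of order three, whereas $\pi_1(\B,b_0)$ is trivial.
\end{pro}

\begin{proof}
Let $F:\C\to\B$ be Galois. Applying Lemma \ref{homogeneous} repeatedly and composing, we find at each object of $\C$ a morphism starting there with image any given power of $t$. By \eqref{star} this \emph{lift} is unique, including its target.

Let $i_0\in\U_0$ and $c\in\C_0$. A $1$-morphism $H:U\to F$ with $Hi_0=c$ must send each $i$ to the target of the lift of $t^{i-i_0}$ at $c$. It must also send $t^{j-i}\in{}_j\U_i$ to the lift of $t^{j-i}$ at $Hi$. Composites of lifts are lifts, and identities are lifts of $1$. By uniqueness of lifts, the prescribed morphism therefore ends at $Hj$, and these prescriptions extend linearly to a functor with $FH=U$. So $U$ is universal. In particular an element of $\aut_1U$ is determined by the image of $0$, and $\aut_1U$ is the group of translations.

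Take $u=0$ and let $J$ be the automorphism of $A$ with $J(t)=t^{-1}$. The functor given by $i\mapsto-i$ on objects and by $J$ on morphisms is a $J$-morphism fixing $0$, so it is $\tJ$. It fixes no other object. By \eqref{fixed} the group $(\aut_1U)^\J$ is trivial, and Theorem \ref{main} completes the proof.
\end{proof}

Thus \eqref{claim} fails even as an abstract isomorphism, and even for a finite-dimensional algebra over an algebraically closed field.

\section{\sf Algebraically closed fields}\label{closed}

We finally prove \eqref{claim}, with the original definition of $\pi_1$, in a setting which includes finite-dimensional complex algebras. Throughout this section $k$ is an algebraically closed field, $\B$ is a connected $k$-category with finite-dimensional morphism spaces, and $U:\U\to\B$ is a universal covering.

The following lemma combines two known constructions: the grading by eigenspaces of an automorphism, see \cite{EK}, and the covering attached to a grading, due to E.L.~Green \cite{Gr} and to C.~Cibils and E.~Marcos \cite{CM}.

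\begin{lem}\label{eigen}
Let $J\in\J$ and $x,y\in\U_0$. Then $U({}_y\U_x)$ is contained in a generalized eigenspace of $J$ acting on ${}_{Uy}\B_{Ux}$.
\end{lem}

\begin{proof}
Write ${}_{b'}\B_b=\bigoplus_{\lambda\in k^\times}E_\lambda(b',b)$ for the decomposition into generalized eigenspaces of $J$. Identities have eigenvalue $1$. Composition intertwines $J\otimes J$ with $J$, so
\[
E_\mu(b'',b')\,E_\lambda(b',b)\subset E_{\mu\lambda}(b'',b).
\]
We may therefore form a $k$-category $\Sm$ with objects $\B_0\times k^\times$, in which the morphisms from $(b,s)$ to $(b',s')$ are $E_{s'/s}(b',b)$. The projection $P:\Sm\to\B$ satisfies \eqref{star}.

Let $\C$ be the connected component of $(b_0,1)$ in $\Sm$. The restriction $P|_\C$ still satisfies \eqref{star}. Hence its set of image objects is closed under adjacency, and so it is all of $\B_0$. If $(b_0,r)\in\C_0$, the automorphism $(b,s)\mapsto(b,rs)$ of $\Sm$ lies over the identity of $\B$ and sends $(b_0,1)$ to $(b_0,r)$, so it maps $\C$ onto itself. Thus $P|_\C$ is a Galois covering.

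By universality there is a functor $H:\U\to\C$ with $PH=U$. If $Hx=(b,s)$ and $Hy=(b',s')$, then $U({}_y\U_x)\subset E_{s'/s}(b',b)$.
\end{proof}

\begin{thm}\label{zero}
Assume that the characteristic of $k$ is zero, or is greater than the dimension of every morphism space of $\B$. Then for every object $b_0$,
\[
\pi_1(\B,b_0)\simeq\aut_1U .
\]
\end{thm}

\begin{proof}
By Corollary \ref{criterion} it is enough to show that each $\tJ$ fixes all objects of $\U$. Since $\tJ u=u$ and $\U$ is connected, we need only prove that if $\tJ x=x$ and $y$ is adjacent to $x$, then $\tJ y=y$. We assume ${}_y\U_x\neq0$. The other case is the same, using the second bijection in \eqref{star}.

For $z$ in the fibre containing $y$, put $V_z=U({}_z\U_x)$. Then ${}_{Uy}\B_{Ux}=\bigoplus_zV_z$ and $V_y\ne0$. From $U\tJ=JU$ and $\tJ x=x$ we get $JV_z=V_{\tJ z}$. Hence the orbit $O$ of $y$ under $\tJ$ is finite, and $W=\bigoplus_{z\in O}V_z$ is stable under $J$.

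By Lemma \ref{eigen}, $V_y$ lies in a generalized eigenspace of $J$, say for the eigenvalue $\lambda\ne0$. That eigenspace is stable under $J$, so it contains $W$. The trace of $J$ on $W$ is therefore $\lambda\dim W$, which is non-zero by the hypothesis on $k$. If $O$ had more than one element, $J$ would carry each summand of $W$ to a different one, and this trace would be zero. Hence $\tJ y=y$.
\end{proof}

In particular, under these hypotheses the isomorphism class of the fundamental group does not depend on the base object. Proposition \ref{counter} shows that the assumption on the characteristic cannot be omitted from Theorem \ref{zero}.

\end{document}
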